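# The index of Lie proset algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lie proset algebra is a subalgebra of $\mathfrak{sl}(N)$ that contains the diagonal matrices. Seaweed algebras and Lie poset algebras are examples, and both families have combinatorial index formulas. We develop the index theory of the whole class. First, the generic functional on a Lie proset algebra of index $r$ has a normal form consisting of a forest and $r$ free entries, computable in time $N^{O(r+1)}$. Hence the Frobenius algebras can be recognized in polynomial time, and each has a Frobenius functional supported on a tree, as Gerstenhaber and Giaquinto conjectured. Second, the theory is universal. From any $m\times n$ matrix $L$ of integer linear forms in $s$ variables we construct a Lie proset algebra of height two and index $s-1+m+n-2\operatorname{rank}L$. Computing the index is equivalent to Edmonds' problem, even in height two with a single nontrivial diagonal block. We also show that Frobenius Lie proset algebras realize every connected finite homotopy type and need not be rigid, and that contact ones need not be quasi-reductive.

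## 1. Introduction

A preorder on $\{1,\dots,N\}$ determines an associative algebra, spanned by the matrix units $E_{i,j}$ for which $i$ precedes $j$. Such algebras are known as structural matrix algebras, or as incidence algebras of preordered sets. Their trace-zero elements form a Lie algebra under the commutator, called a *Lie proset algebra* [CR]. In this way one obtains exactly the subalgebras of $\mathfrak{sl}(N)$ that contain the diagonal Cartan subalgebra.

The *index* of a Lie algebra $\mathfrak g$ is
$$\operatorname{ind}\mathfrak g=\min_{F\in\mathfrak g^*}\dim\ker B_F,\qquad B_F(x,y)=F([x,y]).$$
A functional attaining the minimum is *regular*. If the index is zero, then $\mathfrak g$ and its regular functionals are called *Frobenius*.

Two families of Lie proset algebras have well-developed index theories. For seaweeds, Dergachev and Kirillov read the index from a meander [DK]. For Lie poset algebras, where the preorder is a partial order, Coll and Mayers found a formula in heights at most two [CM]. The nilpotent version was treated in [CMR]. Recently Coll removed the height restriction [C], and a type-C analogue has appeared [T]. Coll and Russoniello pointed out the lack of an index theory for Lie proset algebras that would contain both families [CR, §4].

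This paper has two main results. The first supplies such a theory in algorithmic form (see Theorem 1).

**Theorem.** *On a Lie proset algebra in $\mathfrak{sl}(N)$ of index $r$, the generic functional is conjugate to one given by a forest of ones and $r$ free entries. The index and this normal form can be computed deterministically in time $N^{O(r+1)}$.*

Gerstenhaber and Giaquinto conjectured that every saturated Frobenius subalgebra of $\mathfrak{sl}(n)$ has a *small* Frobenius functional, that is, a sum of coordinate functionals whose positions form a spanning tree [GG2, §3]. The case $r=0$ proves this for all subalgebras containing the diagonal. We do not treat other saturated subalgebras.

The second result explains the appearance of $r$ in the exponent (see Theorems 4 and 5).

**Theorem.** *Let $L$ be an $m\times n$ matrix of integer linear forms in $s$ variables. One can construct in polynomial time a Lie proset algebra of height two and index*
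$$s-1+m+n-2\operatorname{rank}L.$$
*One can also construct an integer $c$ and a Lie proset algebra of index $c-2\operatorname{rank}L$ that comes from a height-two poset by enlarging a single element to a block.*

Thus one step outside the setting of [CM], the index problem already contains the index problem for every Lie algebra over $\mathbb Q$. Computing $\operatorname{rank}L$ is *Edmonds' problem* [E]. It has a simple randomized algorithm, and its derandomization is tied to circuit lower bounds [KI]. We know of no deterministic polynomial-time algorithm for it. Any efficiently computable index formula for Lie proset algebras would provide one. We also show, unconditionally, that the Frobenius property can fail in any prescribed finite set of characteristics.

The same construction shows that the contractibility and rigidity theorems of [CM] do not survive the introduction of blocks (Section 5). It also answers a question of [CR] about contact algebras (Section 6).

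**Remark 1.** The reduction in Section 3 adapts Belitskii's algorithm for matrix problems [B] to the coadjoint action. We follow the approach of Sergeichuk [S], where trees also arise. Lemma 2 is a case of Raïs's formula [R]. The linear systems of Section 4.2 generalize the stress equations of bipartite rigidity [KNN], and Appendix B uses projective frames in the manner of von Staudt. Halasi and Pálfy proved a universality theorem of a different kind, on the number of conjugacy classes of pattern groups [HP]. Our results concern generic orbits.

## 2. Lie proset algebras

The field $\mathbf k$ is algebraically closed. Its characteristic is zero, except that Lemma 2 and Theorems 2–5 hold in every characteristic. A property holds *generically* if it holds on a dense open set.

**Definition 1.** A *weighted poset* is a finite poset $\mathcal P$ with a function $d:\mathcal P\to\mathbb Z_{>0}$. Put $V_p=\mathbf k^{d(p)}$, $V=\bigoplus_pV_p$ and $N=\dim V$, and define
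$$A(\mathcal P,d)=\bigoplus_{p\preceq q}\operatorname{Hom}(V_q,V_p)\subset\operatorname{End}(V).$$
We write $\mathfrak g(\mathcal P,d)$ for this algebra under the commutator, and $\mathfrak g_A(\mathcal P,d)$ for its trace-zero subalgebra. We omit $d$ when all weights are one.

Collapsing the equivalence classes of a preorder gives a weighted poset, so the algebras $\mathfrak g_A(\mathcal P,d)$ are the Lie proset algebras. In characteristic zero, $\mathfrak g=\mathfrak g_A\oplus\mathbf k1$. Hence $\operatorname{ind}\mathfrak g_A=\operatorname{ind}\mathfrak g-1$, and we identify $\mathfrak g_A^*$ with the functionals on $\mathfrak g$ that vanish at $1$.

**Example 1.** Weights equal to one give the Lie poset algebras. Weighted chains give the parabolic subalgebras. Seaweeds arise when the Hasse diagram is a disjoint union of paths.

The *height* of $\mathcal P$ is the largest number of steps in a chain, and $\Sigma(\mathcal P)$ is the simplicial complex of chains. If $S\subset\mathcal P$ is an order ideal, then $V_S=\bigoplus_{p\in S}V_p$ is an $A(\mathcal P,d)$-submodule of $V$. An algorithm receives a Lie proset algebra as its $N\times N$ pattern of zeros.

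## 3. A normal form for generic functionals

Order the coordinates so that each $V_p$ occupies an interval and $A=A(\mathcal P,d)$ is block upper triangular. Let $\Omega$ be the set of positions $(i,j)$ with $E_{i,j}\in A$, and let $E^*_{i,j}$ be the coordinate functionals. For $\Gamma\subset\Omega$, let $M_\Gamma$ be the span of the corresponding matrix units.

### 3.1. A matrix reduction

We choose the values of a functional one rectangle at a time. We work over $\mathbf k(\lambda_1,\dots,\lambda_{N^2})$, where the $\lambda_\nu$ are indeterminates. A *stage* consists of the following data.

- A partition of $\{1,\dots,N\}$ into intervals, called *strips*, that refines the blocks. Strips are ordered from left to right.
- An equivalence relation $\sim$ on the strips, with equivalent strips of equal size.
- A set $\Gamma\subset\Omega$ that is a union of rectangles $I\times J$ of strips, and a functional $F$ on $A$ that is zero at all positions outside $\Gamma$.

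Let $\Delta$ be the algebra of matrices that are block diagonal with respect to the strips and have equal blocks on equivalent strips. We require three conditions.

**(S1)** If $I\times J\subset\Gamma$, $I'\le I$, $J'\ge J$ and $I'\times J'\subset\Omega$, then $I'\times J'\subset\Gamma$.

**(S2)** There is a subalgebra $\Lambda=\Delta\oplus\mathcal N$ of $A$, with $\mathcal N$ strictly block upper triangular with respect to the strips, such that
$$\Lambda=\{a\in A: G([a,M_\Gamma])=0\}$$
for every functional $G$ that agrees with $F$ on $M_\Gamma$.

**(S3)** The positions where $F$ equals $1$ are the edges of a forest $T$ on $\{1,\dots,N\}$. Two indices lie in the same component of $T$ exactly when they occupy the same place in equivalent strips.

In the initial stage the strips are the blocks, no two are equivalent, $\Gamma=\emptyset$ and $\Lambda=A$.

Suppose $\Gamma\neq\Omega$. Among the rectangles $I\times J$ in $\Omega\setminus\Gamma$, choose $Q=I\times J$ with $I$ as small as possible and then $J$ as large as possible. Define
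$$\ell:\Lambda\to M_Q^*,\qquad \ell(a)(m)=F([a,m]).$$
Regard $m\in M_Q$ as an $|I|\times|J|$ matrix. Put $\Gamma'=\Gamma\cup Q$, and let $F'$ be $F$ with the values $m\mapsto\operatorname{tr}(ym)$ assigned on $M_Q$. The $|J|\times|I|$ matrix $y$ is chosen by the following rules.

**(R1)** If $\ell\ne0$, take $y=0$.

**(R2)** If $\ell=0$ and $I\not\sim J$, take $y=\binom{\mathrm{Id}}{0}$ when $|I|\le|J|$, and $y=(0\ \ \mathrm{Id})$ otherwise. Cut every strip equivalent to the longer of $I,J$ according to the blocks of $y$. Merge the class of the piece that meets $\mathrm{Id}$ with the class of the shorter strip. If $|I|=|J|$, just merge the two classes.

**(R3)** If $\ell=0$ and $I\sim J$, take $y$ diagonal with new indeterminates as entries, and *mark* the corresponding $|I|$ positions. There is one exception: the value at $(N,N)$ is chosen so that $F'(1)=0$. Cut every strip equivalent to $I$ into singletons.

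When a class of strips is cut, corresponding pieces are declared equivalent.

**Lemma 1.** *Each step produces a stage. The map $\Lambda\to M_Q^*$ given by $a\mapsto F'([a,\cdot\,])$ has the new algebra $\Lambda'$ as its kernel. Its image is a complement to the span of the $E^*_\pi$ with $\pi$ marked in that step. The position $(N,N)$ is eventually marked.*

The proof is given in Appendix A.

### 3.2. The index

**Theorem 1.** *Let $\mathfrak g_A\subset\mathfrak{sl}(N)$ be a Lie proset algebra of index $r$. The reduction ends with a functional*
$$F_\lambda=\sum_{(i,j)\in T}E^*_{i,j}+\sum_{\nu=1}^{r}\lambda_\nu E^*_{\pi_\nu}+\mu E^*_{N,N},$$
*where $\mu$ is determined by $F_\lambda(1)=0$. It has the following properties.*

1. *The forest $T$ has at most $r+1$ components.*
2. *The functional $F_\lambda$ is regular for generic $\lambda\in\mathbf k^r$, and the generic element of $\mathfrak g_A^*$ is conjugate to some $F_\lambda$.*
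3. *The reduction runs in deterministic time $N^{O(r+1)}$.*

*Proof.* Let $r'$ be the number of indeterminates used, so that $r'+1$ positions are marked. By Lemma 1, each step lowers $\dim\Lambda$ by the number of unmarked positions of $Q$. At the end, $\Lambda$ is the kernel of $B_{F_\lambda}$ on $A$. This kernel therefore has dimension $r'+1$.

Let $W=\{F_\lambda([a,\cdot\,]):a\in A\}$. Fix a step, with its data $\Gamma$, $Q$ and $\Lambda$. For $a\in\Lambda$, the functional $F_\lambda([a,\cdot\,])$ vanishes on $M_\Gamma$ by (S2). It agrees with $F'([a,\cdot\,])$ on $M_Q$, because $[a,M_Q]\subset M_{\Gamma'}$. Lemma 1 and descending induction on the steps now show that $W$ and the marked $E^*_\pi$ together span $A^*$.

Consider the map
$$A^\times\times\mathbf k^{r'}\to\mathfrak g_A^*,\qquad (g,\lambda)\mapsto g\cdot F_\lambda.$$
At $(1,\lambda)$ with $\lambda$ generic, the image of its differential is spanned by $W$ and the $\partial F_\lambda/\partial\lambda_\nu$. Together with $E^*_{N,N}$ these span $A^*$. The differential is therefore onto the hyperplane $\mathfrak g_A^*$, and the map is dominant. It follows that $F_\lambda$ is regular for generic $\lambda$. Hence $r'=r$, and (2) holds.

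By (S3), the number of components of $T$ is at most $\dim\Delta\le\dim\Lambda=r+1$. This proves (1).

There are at most $N^2$ steps, and the only test in a step is whether $\ell=0$. By (S2), this asks whether $\{a\in A:F([a,M_{\Gamma'}])=0\}$ has the known dimension $\dim\Lambda$. So we need the rank of a matrix with at most $N^2$ rows and columns. Its entries are affine in at most $r$ indeterminates, with bounded integer coefficients. Its minors have degree at most $N^2$, so its rank is the largest rank attained on $\{0,\dots,N^2\}^r$. This proves (3). ∎

Stopping as soon as more than $r$ indeterminates have appeared decides the inequality $\operatorname{ind}\mathfrak g_A\le r$ in time $N^{O(r+1)}$. For $r=0$, the forest is a spanning tree and $\mu=0$.

**Corollary 1.** *Whether a Lie proset algebra is Frobenius can be decided in deterministic polynomial time. Every Frobenius Lie proset algebra has a small Frobenius functional, which the reduction produces.*

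The principal element can then be read from the tree by the method of [GG1].

**Example 2.** Take $p\prec q$ with weights $2$ and $1$. Rule (R2) applies to $\{1,2\}\times\{3\}$ and then to $(1,2)$. Rule (R1) applies to $(1,1)$, $(2,2)$ and $(2,1)$, and (R3) applies to $(3,3)$. The output is the Frobenius functional $E^*_{1,2}+E^*_{2,3}$.

## 4. Universality – attaching rules

We first show that attaching elements to a poset can impose generic conditions on its algebra. We then use such conditions to write down arbitrary linear systems.

### 4.1. Probes

**Lemma 2.** *Let $A=H\oplus M$ be a finite-dimensional associative algebra, where $H$ is a subalgebra and $M$ is an ideal with $M^2=0$. For $F\in A^*$, put $f=F|_M$ and $H_f=\{h\in H:f([h,M])=0\}$. If $H_f$ is commutative, then $M+\ker B_F=H_f\oplus M$ and*
$$\dim\ker B_F=\dim M-\dim H+2\dim H_f.$$

*Proof.* The form $B_F$ vanishes on $M\times M$ and has rank $\dim H-\dim H_f$ on $H\times M$. Hence
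$$\dim(M\cap\ker B_F)=\dim M-\dim H+\dim H_f.$$
The orthogonal space $M^\perp$ is $H_f\oplus M$, and $B_F$ vanishes identically on it. Therefore
$$M^\perp\subset M^{\perp\perp}=M+\ker B_F\subset M^\perp.$$
This gives the first assertion, and the second follows by counting dimensions. ∎

**Definition 2.** Let $\mathcal P$ be a poset with all weights one. A *probe* is a triple $(S,S',e)$, where $S'\subset S$ are order ideals and $1\le e\le|S\setminus S'|$. Its *Grassmannian* is the variety of $e$-dimensional subspaces of $V_S/V_{S'}$.

Given a finite list of probes, we enlarge $\mathcal P$ to a weighted poset $(\widehat{\mathcal P},d)$ by attaching each probe according to one of two rules.

**Rule 1.** For a group of probes with the same $S$, adjoin a maximal element $w$ of weight $|S|$ above $S$. For each probe $(S,S',e)$ in the group, adjoin an element $z$ of weight $e$ above $S'$ and below $w$.

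**Rule 2.** For a probe $(S,\emptyset,|S|-1)$, adjoin a maximal element $w$ of weight one above $S$.

No other relations are added. Let $\mathcal G$ be the product of the Grassmannians of the probes. For $U\in\mathcal G$, let $A(\mathcal P)_U$ be the subalgebra of $A(\mathcal P)$ preserving every subspace in $U$.

**Theorem 2.** *If $A(\mathcal P)_U$ is commutative for generic $U$, then for generic $U$,*
$$\operatorname{ind}\mathfrak g(\widehat{\mathcal P},d)=\dim\mathcal G-\dim A(\mathcal P)+2\dim A(\mathcal P)_U.$$

*Proof.* Write $V_{\prec w}$ for the sum of the $V_p$ with $p\prec w$. Then $A(\widehat{\mathcal P},d)=H\oplus M$, where
$$M=\bigoplus_w\operatorname{Hom}(V_w,V_{\prec w})$$
is an ideal of square zero and $H$ is the sum of the remaining blocks. An element $h\in H$ consists of $b\in A(\mathcal P)$ together with maps
$$b_w\in\operatorname{End}V_w,\qquad b_z\in\operatorname{End}V_z,\qquad n_z:V_z\to V_{S'}.$$
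Under the trace pairing, $f\in M^*$ is a family of maps $f_w:V_{\prec w}\to V_w$. The algebra $H_f$ is defined by the equations $f_wh=b_wf_w$ on $V_{\prec w}$. Take $f$ generic.

Under Rule 2, the equation for $w$ says that $b$ preserves the hyperplane $\ker f_w$, and it determines $b_w$.

Under Rule 1, the restriction of $f_w$ to $V_S$ is invertible. We use it to identify $V_w$ with $V_S$. The restriction to $V_z$ then becomes a map $g_z:V_z\to V_S$, which is injective modulo $V_{S'}$. The equations become
$$b_w=b|_{V_S},\qquad b\,g_z=g_zb_z+n_z.$$
They are solvable exactly when $b$ preserves each subspace $(g_zV_z+V_{S'})/V_{S'}$, and the solution is then unique.

The subspaces obtained in this way form a generic point $U\in\mathcal G$, and $h\mapsto b$ is an algebra isomorphism $H_f\to A(\mathcal P)_U$.

It remains to count dimensions. Rule 2 contributes $|S|-1$ to $\dim M-\dim H$. A group attached by Rule 1 contributes
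$$|S|\Big(|S|+\sum e\Big)-|S|^2-\sum e\,(e+|S'|)=\sum e\,(|S\setminus S'|-e).$$
These are the dimensions of the Grassmannians, so $\dim M-\dim H=\dim\mathcal G-\dim A(\mathcal P)$. Apply Lemma 2 to a generic $F$. ∎

### 4.2. Grids

**Definition 3.** A *grid* consists of a set $\mathcal R$ of rows, a set $\mathcal C$ of columns, a subset $\mathcal E\subset\mathcal R\times\mathcal C$, and a list of rectangles $R\times C$ with $|R|+|C|\ge2$. Each rectangle is declared *horizontal* (with $C\neq\emptyset$) or *vertical* (with $R\ne\emptyset$). The unknowns are $x_{ab}$ for $(a,b)\in\mathcal E$, and we put $x_{ab}=0$ elsewhere.

- A horizontal rectangle carries its own generic vector $u\in\mathbf k^C$ and imposes $\sum_{b\in C}x_{ab}u_b=0$ for each $a\in R$.
- A vertical rectangle carries its own generic vector $\xi\in\mathbf k^R$ and imposes $\sum_{a\in R}\xi_ax_{ab}=0$ for each $b\in C$.

The *nullity* $\nu$ is the dimension of the solution space. The grid is *admissible* if the following hold.

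1. Some horizontal rectangle has $C=\mathcal C$.
2. The row sets of the vertical rectangles form a connected hypergraph on $\mathcal R$.
3. Some row of some horizontal rectangle contains no point of $\mathcal E$ inside that rectangle.

A grid defines a poset $\mathcal P=\mathcal R\sqcup\mathcal C$, in which $a\prec b$ exactly when $(a,b)\in\mathcal E$. To a rectangle $R\times C$ we assign the probe
$$(\mathcal R\cup C,\ \mathcal R\setminus R,\ e),$$
where $e=1$ if the rectangle is horizontal and $e=|R|+|C|-1$ if it is vertical. Each new element $z$ lies above rows only, so $\widehat{\mathcal P}$ has height at most two.

**Theorem 3.** *For an admissible grid,*
$$\operatorname{ind}\mathfrak g(\widehat{\mathcal P},d)=2\nu+2+\sum_{R\times C}\big(|R|+|C|-1\big)-|\mathcal R|-|\mathcal C|-|\mathcal E|.$$

*Proof.* An element of $A(\mathcal P)$ has diagonal entries $h_a,h_b$ and off-diagonal entries $x_{ab}$. On the module belonging to $R\times C$, it acts by
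$$e_a\mapsto h_ae_a,\qquad e_b\mapsto h_be_b+\sum_{a\in R}x_{ab}e_a.$$

A horizontal probe is a generic line, spanned by $\sum u_be_b+\sum v_ae_a$. It is preserved exactly when the $h_b$ with $b\in C$ have a common value $\lambda$ and
$$\sum_{b\in C}x_{ab}u_b=(\lambda-h_a)v_a\qquad(a\in R).$$
A vertical probe is the kernel of a generic functional $\sum\xi_ae_a^*+\sum\eta_be_b^*$. It is preserved exactly when the $h_a$ with $a\in R$ have a common value $\mu$ and
$$\sum_{a\in R}\xi_ax_{ab}=(\mu-h_b)\eta_b\qquad(b\in C).$$

By conditions (1) and (2), all $h_b$ equal a single $\lambda$ and all $h_a$ equal a single $\mu$. Condition (3) gives an equation $0=(\lambda-\mu)v_a$ with $v_a\ne0$, so $\lambda=\mu$. What remains are the equations of the grid.

Thus $A(\mathcal P)_U$ is the direct sum of the scalars and the solution space. It is commutative and has dimension $\nu+1$. Apply Theorem 2. ∎

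### 4.3. Index formulas

Let $L=\sum_{i=1}^st_iL_i$, where the $L_i$ are $m\times n$ integer matrices and $m,n,s\geq 1$. Ranks are taken over $\mathbf k(t_1,\dots,t_s)$.

Write each entry of the vector $Ly$ as a nonempty sum of terms $\pm t_iy_j$, allowing repetition. A zero entry is written as $t_1y_1-t_1y_1$.

We may assume that the number of terms is polynomial in the bit size of $L$. Indeed, adjoin unknowns $y_{j,1},y_{j,2},\dots$, with $y_{j,0}=y_j$, together with rows $t_1y_{j,e+1}-t_1y_{j,e}-t_1y_{j,e}$. These rows force $y_{j,e}=2^ey_j$, so we can expand every coefficient in binary. Over any field, this changes $m$, $n$ and $\operatorname{rank}L$ by the same amount.

Let $\Theta$ be the set of all occurrences of terms, and let $\Theta_i$ be the set of those containing $t_i$. Put $\mathcal C=\Theta\sqcup\{j^+,j^-:1\le j\le n\}$. Consider the following system in unknowns $\alpha\in\mathbf k^\Theta$ and $\beta\in\mathbf k^{\mathcal C}$:
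$$\beta_{j^+}+\beta_{j^-}=0,\qquad \beta_\theta+\beta_{j^\mp}=0\quad\text{for }\theta=\pm t_iy_j,\tag{1}$$
$$\alpha_\theta+t_i\beta_\theta=0\quad\text{for }\theta\in\Theta_i,\tag{2}$$
$$\sum_{\theta\text{ in entry }l}\alpha_\theta=0\quad\text{for }1\le l\le m.\tag{3}$$

Put $y_j=\beta_{j^+}$. Then (1) and (2) make $-\alpha_\theta$ the value of the term $\theta$, and (3) says that $Ly=0$. For generic $t$, the solution space therefore has dimension $n-\operatorname{rank}L$.

Call the equations (1) and (3) *plain*. There are $\kappa=m+n+|\Theta|$ of them. Each plain equation $\rho$ says that the entries of $\alpha$, or of $\beta$, sum to zero over a nonempty set $C_\rho\subset\mathcal C$.

**Theorem 4.** *From $L$ one can construct in polynomial time a weighted poset $(\mathcal P_L,d)$ of height two such that, over every algebraically closed field,*
$$\operatorname{ind}\mathfrak g(\mathcal P_L,d)=s+m+n-2\operatorname{rank}L.$$

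*Proof.* We build a grid with column set $\mathcal C$. Its rows are $a_\alpha$, $a_\beta$, and one row $a_\rho$ for each plain equation. Let $a'_\rho$ be $a_\alpha$ or $a_\beta$, according to the unknown occurring in $\rho$. Put
$$\mathcal E=(\{a_\alpha\}\times\Theta)\ \cup\ (\{a_\beta\}\times\mathcal C)\ \cup\ \bigcup_\rho(\{a_\rho\}\times C_\rho).$$
The rectangles are as follows.

| Type | Rectangle | Total of $\lvert R\rvert+\lvert C\rvert-1$ |
|---|---|---|
| horizontal | $\{a_\rho:\rho\text{ plain}\}\times\mathcal C$ | $\kappa+\lvert\mathcal C\rvert-1$ |
| horizontal | $\{a_\alpha\}\times\{1^+\}$ | $1$ |
| vertical | $\{a_\rho,a'_\rho\}\times C_\rho$, for each $\rho$ | $\kappa+\sum_\rho\lvert C_\rho\rvert$ |
| vertical | $\{a_\alpha,a_\beta\}\times\Theta_i$, for each $i$ | $s+\lvert\Theta\rvert$ |

The grid is admissible. The second rectangle supplies condition (3) of Definition 3 and imposes no equation. Attach each probe by Rule 1.

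Let $u$ be the vector of the first rectangle, and put $\alpha_b=u_bx_{a_\alpha b}$ and $\beta_b=u_bx_{a_\beta b}$. The vertical rectangle for $\rho$ makes row $a_\rho$ a nonzero multiple of the restriction of row $a'_\rho$ to $C_\rho$. The first rectangle then imposes exactly the plain equations. The last $s$ rectangles impose (2), where the ratios $t_i=\xi_{a_\beta}/\xi_{a_\alpha}$ are independent and generic. Hence $\nu=n-\operatorname{rank}L$.

We have $|\mathcal R|=\kappa+2$ and $|\mathcal E|=|\Theta|+|\mathcal C|+\sum_\rho|C_\rho|$. By the table, Theorem 3 gives the index
$$2\nu+s+\kappa-|\mathcal C|=2\nu+s+m-n.\qquad∎$$

The proof of the next theorem is given in Appendix B.

**Theorem 5.** *From $L$ one can construct in polynomial time an integer $c$ and a weighted poset $(\mathcal Q_L,d)$ of height two, in which only one element has weight greater than one, such that, over every algebraically closed field,*
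$$\operatorname{ind}\mathfrak g(\mathcal Q_L,d)=c-2\operatorname{rank}L.$$

The index of any Lie algebra is the corank of its matrix of brackets, and this is a matrix of linear forms. We obtain the following.

**Corollary 2.** *In characteristic zero, the following problems are equivalent under deterministic polynomial-time reductions:*

1. *Edmonds' problem;*
2. *computing the index of a Lie algebra from its rational structure constants;*
3. *computing the index of a Lie proset algebra;*
4. *computing the index of a Lie proset algebra of height two with one nontrivial block.*

*Moreover, for every $n$-dimensional Lie algebra $\mathfrak q$ defined over $\mathbb Q$, there is a Lie proset algebra of height two and index $n-1+2\operatorname{ind}\mathfrak q$.*

Taking $L=(ht_1)$ in Theorem 4 gives another consequence.

**Corollary 3.** *For every integer $h\ge1$, there is a weighted poset of height two for which $\operatorname{ind}\mathfrak g=1$ when $h\neq0$ in $\mathbf k$, and $\operatorname{ind}\mathfrak g=3$ otherwise.*

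So no criterion that is independent of the characteristic can describe the Frobenius weighted posets.

**Remark 2.** Theorems 1 and 4 match. To decide whether $\operatorname{ind}\mathfrak g_A\le r$, the reduction needs only ranks of matrices of affine forms in $r$ variables, or equivalently of linear forms in $r+1$ variables. Conversely, a square matrix $L$ of linear forms in $r+1$ variables is nonsingular exactly when $\operatorname{ind}\mathfrak g_A(\mathcal P_L,d)\le r$.

**Remark 3.** The algebra $\mathfrak{gl}(N)$ is a Levi subalgebra of $\mathfrak{so}(2N+1)$, $\mathfrak{sp}(2N)$ and $\mathfrak{so}(2N)$. Theorems 4 and 5 therefore apply to subalgebras containing a Cartan subalgebra in types B, C and D as well.

## 5. Rigidity

Coll and Mayers proved that if $\mathcal P$ has height at most two and $\mathfrak g_A(\mathcal P)$ is Frobenius, then $\Sigma(\mathcal P)$ is contractible and $H^2(\mathfrak g_A,\mathfrak g_A)=0$ [CM]. Once weights are allowed, connectedness is the only restriction on the topology.

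**Theorem 6.** *Every finite connected poset $\mathcal P$ lies in a weighted poset $(\widehat{\mathcal P},d)$ such that $\mathfrak g_A=\mathfrak g_A(\widehat{\mathcal P},d)$ is Frobenius and $\Sigma(\widehat{\mathcal P})$ is homotopy equivalent to $\Sigma(\mathcal P)$. Moreover, $H^2(\Sigma(\mathcal P),\mathbf k)$ embeds in $H^2(\mathfrak g_A,\mathfrak g_A)$, and every class in the image is the infinitesimal of a formal deformation.*

*Proof.* Put $S_p=\{q:q\preceq p\}$, and fix a spanning tree of the Hasse diagram. Take the probe $(S_p,\emptyset,1)$ for every $p$. Take the probe $(S_p,S_p\setminus\{p,q\},1)$ for every edge $q\prec p$ of the tree. Attach them by Rule 1, using one element $w_p$ for each $p$.

The probes of the first kind give generic vectors $v_p\in V_{S_p}$. These form a basis of $V$ in which each $V_S$ is a coordinate subspace. Their stabilizer consists of the operators that are diagonal in this basis. A probe of the second kind forces the eigenvalues at $p$ and $q$ to agree. Hence $A(\mathcal P)_U=\mathbf k$. Since
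$$\dim\mathcal G=\sum_p(|S_p|-1)+|\mathcal P|-1=\dim A(\mathcal P)-1,$$
Theorem 2 gives $\operatorname{ind}\mathfrak g=1$. Thus $\mathfrak g_A$ is Frobenius.

Each added element $z$ has only one element above it. Its link in $\Sigma(\widehat{\mathcal P})$ is therefore a cone, and deleting $z$ preserves the homotopy type. After these deletions, the link of $w_p$ is a cone with apex $p$, so $w_p$ can be deleted too.

Let $\omega$ be a simplicial 2-cocycle on $\Sigma(\widehat{\mathcal P})$, extended by zero to triples with a repeated element. For $x\in\operatorname{Hom}(V_q,V_p)$ and $y\in\operatorname{Hom}(V_r,V_q)$, put
$$x*y=\exp\big(\tau\,\omega(p,q,r)\big)\,xy.$$
This product is associative, and its commutator is a formal deformation of $\mathfrak g_A$. Let $c_\omega$ be its infinitesimal.

Suppose $c_\omega=\delta\phi$. The reductive group $\prod_pGL(V_p)$ fixes $c_\omega$, so we may take $\phi$ to be equivariant. Each $\operatorname{Hom}(V_q,V_p)$ with $p\prec q$ is an irreducible module of multiplicity one in $\mathfrak g_A$. Hence $\phi$ acts on it by a scalar $\phi_{pq}$. For $p\prec q\prec r$, the equation $c_\omega=\delta\phi$ gives
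$$\omega(p,q,r)=\phi_{pq}+\phi_{qr}-\phi_{pr}.$$
So $\omega$ is a coboundary. Conversely, the same formula shows that $c_\omega$ is a coboundary whenever $\omega$ is. ∎

## 6. Epilogue

A Lie algebra is *contact* if some functional $F$ has a one-dimensional stabilizer $\ker B_F$ on which $F$ does not vanish. It is *quasi-reductive* if some functional has a stabilizer whose image in the adjoint group is reductive. In a quasi-reductive algebraic Lie algebra, the stabilizer of a generic functional consists of ad-semisimple elements [DKT]. Coll and Russoniello asked whether every contact Lie proset algebra is quasi-reductive [CR, §4].

**Theorem 7.** *For $L=(t_1\ \ t_1)$, the algebra $\mathfrak g_A(\mathcal P_L,d)$ is contact and is not quasi-reductive.*

*Proof.* The index is one by Theorem 4. Let $F$ be generic, and use the notation of the proof of Theorem 2. The grid has nullity one, so $H_f=\mathbf k1\oplus\mathbf k\epsilon$, where $\epsilon^2=0$ and $\epsilon$ depends only on $f$. By Lemma 2, $\ker B_F$ contains an element $x=\epsilon+m$ with $m\in M$. This element is nilpotent, so it spans the stabilizer in $\mathfrak g_A$.

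Let $h$ be the coordinate projection of $V$ with kernel $\bigoplus_wV_w$. It commutes with $H$ and satisfies $[h,m]=m$. Hence $F(m)=F([h,x])=0$, and $F(x)=F(\epsilon)$ is nonzero for generic $F$. So the algebra is contact.

The center of $\mathfrak g_A$ consists of diagonal matrices. Therefore $\operatorname{ad}x$ is nilpotent and nonzero, and the algebra is not quasi-reductive. ∎

We close with three questions.

1. Can the index be computed in polynomial time for all weighted posets of height one?
2. Does universality persist when the weights are bounded but the height is not?
3. Does Theorem 1 have an analogue for subalgebras containing a Cartan subalgebra in types B, C and D?

## Appendix A – the reduction step

*Proof of Lemma 1.* By the choice of $Q$, the set $\Gamma'$ satisfies (S1). Cutting strips preserves (S1). Since $\Lambda$ is block upper triangular, $M_\Gamma$ and $M_{\Gamma'}$ are $\Lambda$-bimodules, and
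$$\mathcal NM_Q+M_Q\mathcal N\subset M_\Gamma.$$

Let $G$ agree with $F'$ on $M_{\Gamma'}$. By (S2),
$$\{a\in A:G([a,M_{\Gamma'}])=0\}=\{a\in\Lambda:F'([a,M_Q])=0\}=:\Lambda'.$$
The identity $[ab,m]=[a,bm]+[b,ma]$ shows that $\Lambda'$ is a subalgebra.

Write $a_I$ and $a_J$ for the diagonal blocks of $a\in\Lambda$ on $I$ and $J$. For $m\in M_Q$,
$$F'([a,m])=\ell(a)(m)+\operatorname{tr}\big((ya_I-a_Jy)m\big).\tag{4}$$
Also $\ell(\Delta)=0$, because $[\Delta,M_Q]\subset M_Q$ and $F$ vanishes on $M_Q$.

We claim that $\ell$ is either zero or onto. Let $\delta\in\Delta$, $n\in\mathcal N$ and $m\in M_Q$. The products $nm$ and $mn$ lie in $M_\Gamma$, and $F([\delta,M_\Gamma])=0$. Therefore
$$\ell(\delta n)(m)=\ell(n)(m\delta),\qquad \ell(n\delta)(m)=\ell(n)(\delta m).$$
So $\ell(\mathcal N)$ is a $\Delta$-subbimodule of $M_Q^*$. That bimodule is simple, which proves the claim.

*Rule (R1).* Here $\ell$ is onto. By (4), $\Lambda'=\Delta\oplus\ker(\ell|_{\mathcal N})$. The strips and the forest do not change.

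*Rule (R2).* The blocks $a_I$ and $a_J$ vary independently and $y$ has full rank, so $ya_I-a_Jy$ takes every value. It vanishes exactly when
$$a_J=\begin{pmatrix}a_I&*\\0&*\end{pmatrix}\quad(|I|\le|J|),\qquad\text{or}\qquad a_I=\begin{pmatrix}*&*\\0&a_J\end{pmatrix}\quad(|I|>|J|).$$
There is no condition on $\mathcal N$. Hence $\Lambda'$ has the form required by (S2) for the new strips. The new edges join indices in pairs, and all their endpoints lie in distinct components of $T$. Thus (S3) is preserved.

*Rule (R3).* Here $a_I=a_J$, and $y$ has distinct diagonal entries. This remains true in the exceptional case, since the value at $(N,N)$ is minus the sum of the indeterminates on the diagonal of $F'$. So $ya_I-a_Iy$ ranges over all matrices with zero diagonal, and it vanishes exactly when $a_I$ is diagonal. This gives (S2) and the assertion about the image. The forest does not change, and (S3) still holds.

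Finally, suppose that $Q$ contains $(N,N)$. Then $Q=I\times I$ for the last strip $I$, and all diagonal positions outside $Q$ already lie in $\Gamma$. Let $1_I$ be the identity matrix of the strip $I$. For $a\in\Lambda$,
$$\ell(a)(1_I)=-F([a,1-1_I])=0.$$
So $\ell$ is not onto. Hence $\ell=0$, and (R3) applies. ∎

## Appendix B – a single block

*Proof of Theorem 5.* Keep the notation of Section 4.3, and put $D=|\mathcal C|$. The system (1)–(3) has $m-n$ more equations than unknowns. The space of linear relations among its equations therefore has dimension $m-\operatorname{rank}L$. We construct a grid whose solutions are these relations.

*The relations.* Let $\gamma$ range over the plain equations $\rho$ and the indices $i=1,\dots,s$. Define subspaces of $\mathbf k^{\mathcal C}$ by
$$\Pi_\rho=\mathbf k\sum_{b\in C_\rho}e_b,\qquad \Pi_i=\mathbf k^{\Theta_i}.$$
The relations form the kernel of the map
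$$\bigoplus_\gamma\Pi_\gamma\longrightarrow\mathbf k^{\mathcal C}\oplus\mathbf k^{\mathcal C}\tag{5}$$
defined as follows. It sends $X\in\Pi_i$ to $(X,t_iX)$. It sends $X\in\Pi_\rho$ to $(X,0)$ if $\rho$ involves $\alpha$, and to $(0,X)$ if $\rho$ involves $\beta$.

Write each $\Pi_\gamma$ as an intersection of at most $D$ hyperplanes of the form $X_b=0$ or $X_b=X_{b'}$. Consider the *frame* consisting of the $D$ vectors $e_b$ and their sum $e_0$. Each of these hyperplanes has a basis of $D-1$ frame vectors. In the first case omit $e_0$ and $e_b$, and in the second omit $e_b$ and $e_{b'}$.

*The grid.* There is one column for each frame vector, and a group of $D$ further columns for each $\gamma$. The rows, and the points of $\mathcal E$ in them, are as follows.

- For each $\gamma$ and each hyperplane $Y$ chosen for $\Pi_\gamma$, a row $(\gamma,Y)$ meets group $\gamma$ and the frame columns spanning $Y$.
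- A row $a_\alpha$ meets all groups $i$, and the groups $\rho$ for which $\rho$ involves $\alpha$.
- A row $a_\beta$ meets all groups $i$, and the groups $\rho$ for which $\rho$ involves $\beta$.
- One further row is empty.

Here a row meets a group if it has a point of $\mathcal E$ in every column of that group. Let $N_\gamma$ be the set of rows meeting group $\gamma$. Take $D$ horizontal rectangles, each equal to the entire grid. For each $\gamma$, take $|N_\gamma|-1$ vertical rectangles, each consisting of all rows and the columns of group $\gamma$. This grid is admissible.

The horizontal probes all equal $(\mathcal P,\emptyset,1)$, and we attach them as one group by Rule 1. The vertical probes have the form $(S,\emptyset,|S|-1)$, and we attach them by Rule 2. The resulting weighted poset $(\mathcal Q_L,d)$ has height two, and exactly one of its elements has weight greater than one.

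*The nullity.* The horizontal rectangles assign a generic vector $u_b\in\mathbf k^D$ to each column $b$, and they impose $\sum_bx_{ab}u_b=0$ on each row $a$. After a change of basis and a rescaling of the unknowns, we may assume that the frame columns carry the frame vectors.

The vertical rectangles for $\gamma$ force every column in group $\gamma$ to be a multiple of one generic vector $(c_{a\gamma})_{a\in N_\gamma}$. These vectors are chosen independently for different $\gamma$. Write $x_{ab}=c_{a\gamma}x_b$ for $b$ in group $\gamma$, and put
$$X_\gamma=\sum_{b\text{ in group }\gamma}x_bu_b.$$
The $u_b$ in a group form a basis, so we may use $X_\gamma\in\mathbf k^D$ as the unknown in place of the $x_b$.

The equation of row $(\gamma,Y)$ says that $X_\gamma\in Y$, and it determines the entries of that row in the frame columns. Together these rows say that $X_\gamma\in\Pi_\gamma$. The rows $a_\alpha$ and $a_\beta$ impose
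$$\sum_\gamma c_{a_\alpha\gamma}X_\gamma=0,\qquad \sum_\gamma c_{a_\beta\gamma}X_\gamma=0,$$
where each sum runs over the groups that the row meets. After rescaling each $X_\gamma$, these are the equations for the kernel of (5), with independent generic values $t_i=c_{a_\beta i}/c_{a_\alpha i}$.

Thus $\nu=m-\operatorname{rank}L$. Theorem 3 now gives the stated formula, with $c$ determined by $m$ and the sizes of the grid and its rectangles. ∎
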